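\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\disc}{disc}

\title{Stable rationality in a family of quartic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an explicit quartic surface with five nodes, we give a short proof
of the theorem of Hassett, Kresch, and Tschinkel that stable rationality
can vary in a smooth projective family of threefolds.
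\end{abstract}

\maketitle

\section{Introduction}

In a smooth projective family of complex varieties, the stably rational
fibers are parametrized by a countable union of closed subsets of the base
\cite{NS}. Over a connected base, this locus is empty or everything when
the fibers are curves or surfaces. The dichotomy fails for fourfolds
\cite{HPT}, and Hassett, Kresch, and Tschinkel showed that it fails already
for threefolds \cite[Thm.~1]{HKT}.

This note gives a short proof of their theorem, in the following form.

\begin{theo}
\label{theo:main}
There are a Zariski open neighborhood $B$ of $0$ in $\bA^1_{\bC}$ and a
smooth projective morphism $\psi:\cV\ra B$, with connected fibers of
dimension three, such that $\cV_0\times\bP^3$ is rational, while $\cV_b$ is
not stably rational for very general $b\in B$. Thus a deformation of a
stably rational smooth complex projective threefold need not be stably
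rational.
\end{theo}

We know of two earlier proofs. The original one \cite{HKT} starts from the
stably rational Ch\^atelet surfaces of \cite{BCTSSD}. It uses a
classification of quartic del Pezzo surfaces to recognize a certain conic
bundle as stably rational, and deforms it by means of vector bundles on
gerbes over root stacks. It concludes with a monodromy computation and the
main theorem of \cite{HKT-conic}. The second proof is due to Tschinkel and
Zhang \cite{TZ}. They obtain stably rational smooth cubic threefolds from
their theorem on universal torsors over quartic del Pezzo surfaces. The
very general cubic threefold is not stably rational, by the work of Engel,
de Gaay Fortman, and Schreieder on the integral Hodge conjecture for
abelian varieties \cite{EFS}.

Our observation is that the discriminant configuration of \cite{HKT}
occurs on the quartic double solid
$$
w^2=x^2y^2+st\,(x^2+xy+y^2)+c\,(s^3-t^3)(x+y),
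$$
which has five nodes for suitable $c\in\bC^\times$. Its stable rationality
can be checked by hand, and a formula joins it to an Artin--Mumford double
solid without losing the five nodes. We then blow these up and argue as
Voisin did for very general nodal double solids \cite{Voisin}. Beyond
textbook facts, we quote only the Artin--Mumford example and Voisin's
specialization theorem for nodal fibers. The original proof also rests on
\cite{AM} and \cite{Voisin}, through \cite{HKT-conic}.

Section~\ref{sect:recall} reproves what we need from \cite{BCTSSD}.
The special fiber is treated in Section~\ref{sect:construct}, and the
family is written down in Section~\ref{sect:deform}.
Theorem~\ref{theo:main} follows in Section~\ref{sect:proof}, and
Section~\ref{sect:scope} comments on what the example does not show.

\section{Recollections on Ch\^atelet surfaces}
\label{sect:recall}

Let $k$ be a field of characteristic zero. We write $\sim$ for birational
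equivalence over $k$. The following result is due to Beauville,
Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer. The proof we include is a
version of their torsor argument, written in coordinates.

\begin{theo}\cite{BCTSSD}
\label{theo:chatelet}
Let $a\in k^\times$, and let $P\in k[x]$ be a cubic polynomial with
$\disc(P)\in a\,k^{\times2}$. Consider the surface
$$
V=\{u^2-av^2=P(x)\}\subset\bA^3.
$$
Then $V\times\bA^3$ is rational over $k$.
\end{theo}

\begin{proof}
If $P$ has leading coefficient $\lambda$, rescaling the variables replaces
it by $\lambda^2P(x/\lambda)$ and changes its discriminant by a square. So
we may assume $P$ is monic. Let
$$
E=k[x]/(P)=k\oplus k\theta\oplus k\theta^2
$$
be the \'etale algebra generated by a root $\theta$ of $P$. Regard $E$ as
an affine $3$-space over $k$, and put
$$
U=\{(x,\alpha,\beta)\in\bA^1\times E\times E \mid
\alpha^2-a\beta^2=x-\theta\}.
$$
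Over $\bar k$, this has equations $\xi_i\eta_i=x-\theta_i$, where
$\theta_1,\theta_2,\theta_3$ are the roots of $P$. So $U$ is flat over the
$x$-line with geometrically integral generic fiber, and is therefore
integral. For the same reason, $W=U\times_{\bA^1}V$ is integral. We show
that
$$
V\times\bA^3\sim W\sim U\times\bA^1\sim\bA^5.
$$
Below, $\sqrt a$ denotes a formally adjoined square root.

\emph{Step 1: $U\sim\bA^4$.}
Write $\alpha=\alpha_0+\alpha'$ and $\beta=\beta_0+\beta'$, with scalars
$\alpha_0,\beta_0$ and with $\alpha',\beta'$ in the span of
$\theta,\theta^2$. The equation of $U$ reads
$$
(\alpha_0^2-a\beta_0^2-x)\cdot1+2\alpha_0\cdot\alpha'-2a\beta_0\cdot\beta'
=a\beta'^2-\alpha'^2-\theta.
$$
For $(\alpha',\beta')$ in a dense open subset of $\bA^4$, the elements
$1,\alpha',\beta'$ form a basis of $E$. Expanding the right side in this
basis gives $\alpha_0$, $\beta_0$, and then $x$, as regular functions of
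$(\alpha',\beta')$. Hence $U\ra\bA^4$ is an isomorphism over this subset.

\emph{Step 2: $W\sim U\times\bA^1$.}
The generic fiber of $W\ra U$ is the smooth conic $u^2-av^2=P(x)$ over
$k(U)$. Since $N_{E/k}(x-\theta)=P(x)$, it has the rational point given by
$$
u+v\sqrt a=N_{E/k}(\alpha+\beta\sqrt a).
$$

\emph{Step 3: $W\sim V\times\bA^3$.}
Factor $P=(x-\theta)R$ in $E[x]$. We have
$\disc(P)=R(\theta)^2\disc(R)$, so $\disc(R)\in a\,E^{\times2}$ and
$$
R=(x+\mu)^2-a\nu^2\qquad\text{for some }\mu,\nu\in E.
$$
Let $K=k(V)$. The generic fiber of $W\ra V$ is the restriction of scalars,
from $E\otimes_kK$ to $K$, of the smooth conic
$\alpha^2-a\beta^2=x-\theta$. This conic has the point given by
$$
\alpha+\beta\sqrt a=\frac{u+v\sqrt a}{x+\mu+\nu\sqrt a},
$$
so it is birational to the affine line over $E\otimes_kK$. Its restriction
of scalars is then birational to $\bA^3_K$.
\end{proof}

\section{Construction of the special fiber}
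\label{sect:construct}

From now on we work over $\bC$, with coordinates $(x:y:s:t)$ on $\bP^3$.
A \emph{node} is an ordinary double point. The \emph{double solid} of a
quartic form $F$ is
$$
\{w^2=F(x,y,s,t)\}\subset\bP(1,1,1,1,2).
$$
Its singular points correspond to those of the surface $\{F=0\}$, and nodes
correspond to nodes.

For $c\in\bC^\times$, put $p=st$ and $q=c(s^3-t^3)$. Let $X_0$ be the
double solid of
\begin{equation}
\label{eqn:F0}
F_0=x^2y^2+p\,(x^2+xy+y^2)+q\,(x+y).
\end{equation}

\subsection{Stable rationality}

\begin{prop}
\label{prop:stable}
The variety $X_0\times\bP^3$ is rational.
\end{prop}

\begin{proof}
Set $s=1$, and regard $w^2=F_0$ as a surface over $k=\bC(t)$. It is enough
to bring this surface birationally to the form of
Theorem~\ref{theo:chatelet}. Put
$$
\ell=px+q,\qquad f=q-3px-4x^3,\qquad a=p^3+q^2\in k^\times.
$$
Then $\disc(f)=-432\,a$, which lies in $a\,k^{\times2}$. We have
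$$
F_0=(x^2+p)\,y^2+\ell y+\ell x=(y^2+p)\,x^2+(py+q)(x+y).
$$
By the first expression, the discriminant of $F_0$ with respect to $y$ is
\begin{equation}
\label{eqn:disc}
\ell^2-4\ell x(x^2+p)=\ell f.
\end{equation}
By the second, the value of $F_0$ at $y=-q/p$ is $a(x/p)^2$. So the
substitution $y=-q/p+1/\eta$ turns our equation into
$$
(\eta w)^2=a(x/p)^2\eta^2+m\eta+(x^2+p)
$$
for some $m\in k[x]$, and the right side still has discriminant $\ell f$.
We complete the square. In terms of $u=2a(x/p)^2\eta+m$ and
$v=2(x/p)\eta w$, the surface is
$$
u^2-av^2=\ell f.
$$

Finally, divide by $\ell^4$ and take $\xi=1/\ell$, $u/\ell^2$, $v/\ell^2$
as coordinates. The right side becomes $f/\ell^3=P(\xi)$, a cubic
polynomial with leading coefficient $f(-q/p)=4qa/p^3\neq0$. As binary cubic
forms, $P$ and $f$ differ by an element of $\mathrm{GL}_2(k)$, so their
discriminants differ by the sixth power of its determinant. Thus
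$\disc(P)\in a\,k^{\times2}$, and Theorem~\ref{theo:chatelet} applies.
\end{proof}

\subsection{The singular points}

Let $\zeta$ be a primitive cube root of unity. For $b\in\bC$, consider the
five distinct points
\begin{gather*}
n_1=(1:0:0:0),\qquad n_2=(0:1:0:0),\\
n_3=(0:0:\zeta:\zeta^2),\qquad n_4=(0:0:\zeta^2:\zeta),\qquad
n_5(b)=(b:-b:1:1),
\end{gather*}
and let $N_b$ be the set they form.

\begin{lemm}
\label{lemm:nodes}
One can choose $c\in\bC^\times$ so that the singular locus of $\{F_0=0\}$
is $N_0$ and consists of nodes.
\end{lemm}

\begin{proof}
Consider the net of quartics spanned by
$$
x^2y^2,\qquad st\,(x^2+xy+y^2),\qquad (s^3-t^3)(x+y).
$$
At a base point $xy=0$. If only one of $x,y$ vanishes there, then
$st=s^3-t^3=0$, so $s=t=0$. The base locus therefore consists of $n_1$,
$n_2$, and the line $\{x=y=0\}$. By Bertini's theorem, a general member is
smooth elsewhere. Rescaling $s$ and $t$ by a common factor preserves the
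base locus and brings this member to the form \eqref{eqn:F0}.

At $n_1$ and $n_2$, the tangent cones are $y^2+st$ and $x^2+st$, so these
points are nodes. Along the line we have $dF_0=q\,(dx+dy)$. The singular
points on it are thus the zeros of $q$, namely $n_3$, $n_4$, $n_5(0)$. They
are simple zeros, so in the chart $s=1$ the functions $x$, $z=x+y$, and $q$
are local coordinates at each of them. The quadratic part of $F_0$ is
$$
p_0\,(x^2-xz+z^2)+qz,
$$
where $p_0\neq0$ is the value of $p$ at the point. This form is
nondegenerate.
\end{proof}

We fix such a $c$.

\begin{rema}
Equation \eqref{eqn:disc} explains the origin of $F_0$. Projection from
$n_2$ makes $X_0$ birationally a conic bundle over $\bP^2_{x,s,t}$,
degenerate along the cubic $\{f=0\}$ and the nodal cubic $\{\ell=0\}$.
These meet in three points on the line $x=0$ and six points on the conic
$x^2+p=0$. This is the configuration of \cite[\S4.1]{HKT}, with $x^2+p=0$
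as the satellite conic. We chose $F_0$ to have this discriminant.
\end{rema}

\section{Deformation of nodal quartics}
\label{sect:deform}

\subsection{Symmetroids}

Let $\bP^9$ be the projective space of symmetric $4\times4$ matrices, and
let $\Sigma\subset\bP^9$ be the locus of rank at most two. It parametrizes
products of two linear forms, so it is irreducible of dimension six and
spans $\bP^9$. We use the Artin--Mumford example in the presentation given
by Beauville.

\begin{theo}\cite{AM}, \cite[\S6.3]{Beauville}
\label{theo:AM}
Let $\Pi\subset\bP^9$ be a general linear subspace of dimension three, and
let $A$ be the quartic form obtained by restricting the determinant to
$\Pi$. The singular locus of $\{A=0\}$ is $\Pi\cap\Sigma$, and consists of
ten nodes. The smooth threefold $Y$ obtained by blowing up the ten nodes of
the double solid of $A$ has nonzero torsion in $H^3(Y,\bZ)$.
\end{theo}

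\begin{lemm}
\label{lemm:frame}
For general $\Pi$, there is a linear identification $\Pi\simeq\bP^3$ under
which the five points of $N_1$ are nodes of $\{A=0\}$.
\end{lemm}

\begin{proof}
A general $\bP^4\subset\bP^9$ meets $\Sigma$ in an irreducible curve
spanning that $\bP^4$, and $\Pi\cap\Sigma$ is a general hyperplane section
of such a curve. By the general position theorem
\cite[Ch.~III, \S1]{ACGH}, no four points of this section are coplanar.

The same is true of $N_1$. Indeed, the coordinate vectors displayed above
for $n_1,\dots,n_4$ form a basis, in which $n_5(1)=n_1-n_2-n_3-n_4$. So
$N_1$ is a projective frame, as are any five of the nodes, and all
projective frames are projectively equivalent.
\end{proof}

We fix such an identification, and view $A$ as a form in $x,y,s,t$.

\subsection{The family of quartics}

\begin{prop}
\label{prop:family}
There are quartic forms $F_b$, depending polynomially on $b\in\bA^1$, such
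that
\begin{itemize}
\item $F_0$ is the form \eqref{eqn:F0}, and $F_1=A$;
\item for every $b$, the form $F_b$ vanishes to order at least two at each
point of $N_b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h=(s^2+st+t^2)/3$. It vanishes at $n_1,\dots,n_4$ and equals $1$ when
$s=t=1$. Hence the three quadrics
$$
xy+b^2h,\qquad sx-bh,\qquad ty+bh
$$
vanish on $N_b$. Put
$$
G_b=(xy+b^2h)^2-(sx-bh)(ty+bh)+(x+y)\bigl(p\,(x+y)+q\bigr).
$$
The last summand lies in the ideal $(s,t)^2$, so it vanishes doubly at
$n_1$ and $n_2$. Both of its factors vanish at $n_3$, $n_4$, and $n_5(b)$.
So $G_b$ vanishes doubly on $N_b$. Since $p=st$, the form $G_0$ is
\eqref{eqn:F0}.

The quartic $H=A-G_1$ vanishes doubly on $N_1$. For $b\neq0$, the
automorphism $(x:y:s:t)\mapsto(x:y:bs:bt)$ carries $N_b$ to $N_1$. Therefore
$$
F_b=G_b+b\,H(x,y,bs,bt)
$$
has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
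\label{sect:proof}

We use Voisin's specialization theorem in the following form. It combines
Theorem~1.1(i) and Remark~1.3 of \cite{Voisin} with the fact that torsion
in $H^3$ obstructs a decomposition of the diagonal
\cite[Thm.~0.7]{Voisin}.

\begin{theo}\cite{Voisin}
\label{theo:voisin}
Consider a flat projective family of integral complex threefolds over a
smooth connected curve. Suppose that all fibers but one are smooth, that
the remaining fiber has only nodes, and that its resolution $Y$ has nonzero
torsion in $H^3(Y,\bZ)$. Then the very general fiber has no Chow
decomposition of the diagonal, and in particular is not stably rational.
\end{theo}

Let $T\subset\bA^1$ be the set of $b$ for which all five points of $N_b$
are nodes of $\{F_b=0\}$. By Proposition~\ref{prop:family}, it is defined
by the nonvanishing of five Hessian determinants, so it is Zariski open. It
contains $0$ and $1$, by Lemmas~\ref{lemm:nodes} and~\ref{lemm:frame}. The
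family of double solids
$$
\cX=\{w^2=F_b\}\subset\bP(1,1,1,1,2)\times T
$$
is flat and projective over $T$, with connected fibers. The points of $N_b$
give five disjoint sections of $\cX\ra T$. Let $\cW$ be the blowup of $\cX$
along them.

Along each section, the local equation $w^2-F_b$ has, for every $b$, a
nondegenerate critical point with critical value zero. By the Morse lemma
with parameters, $\cX$ is there analytically the product of the cone
$\{z_1^2+z_2^2+z_3^2+z_4^2=0\}$ with a disc in $T$, and the section is
$\{z=0\}$. It follows that the projective morphism $\cW\ra T$ is flat, and
that $\cW_b$ is the blowup of $\cX_b$ at the five nodes, which it resolves.
In particular:
\begin{itemize}
\item $\cW_0$ is smooth by Lemma~\ref{lemm:nodes}, and $\cW_0\times\bP^3$
is rational by Proposition~\ref{prop:stable};
\item $\cW_1$ is smooth except for the other five nodes of the double solid
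of $A$, and blowing these up gives the threefold $Y$ of
Theorem~\ref{theo:AM}.
\end{itemize}

Let $B\subset T$ be the set of points with smooth fiber, and let
$\psi:\cV\ra B$ be the restriction of $\cW$. Since $\cW\ra T$ is flat and
proper, $B$ is Zariski open and $\psi$ is smooth. As $0\in B$, the
complement of $B$ in $\bA^1$ is finite, so $B\cup\{1\}$ is also open.
Theorem~\ref{theo:voisin}, applied to $\cW$ over $B\cup\{1\}$, shows that
$\cV_b$ is not stably rational for very general $b\in B$. \qed

\section{Scope of the construction}
\label{sect:scope}

For $b\in B$, the threefold $\cV_b$ resolves a quartic double solid with
exactly five nodes. Cheltsov, Przyjalkowski, and Shramov have shown that no
such double solid is rational \cite[Thm.~1.2]{CPS}. So $X_0$ is stably
rational but not rational, like the special fibers in \cite{HKT} and
\cite{TZ}, and our family gives no information on whether rationality
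itself can vary in dimension three.

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\emph{Geometry of algebraic curves. Vol.~I}.
Grundlehren Math. Wiss. 267. Springer, New York, 1985.

\bibitem{AM}
M.~Artin and D.~Mumford.
Some elementary examples of unirational varieties which are not rational.
\emph{Proc. London Math. Soc. (3)}, 25:75--95, 1972.

\bibitem{Beauville}
A.~Beauville.
The L\"uroth problem.
In \emph{Rationality problems in algebraic geometry}, Lecture Notes in
Math. 2172, pages 1--27. Springer, 2016. arXiv:1507.02476.

\bibitem{BCTSSD}
A.~Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and
P.~Swinnerton-Dyer.
Vari\'et\'es stablement rationnelles non rationnelles.
\emph{Ann. of Math. (2)}, 121:283--318, 1985.

\bibitem{CPS}
I.~Cheltsov, V.~Przyjalkowski, and C.~Shramov.
Which quartic double solids are rational?
\emph{J. Algebraic Geom.}, 28:201--243, 2019. arXiv:1508.07277.

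\bibitem{EFS}
P.~Engel, O.~de Gaay Fortman, and S.~Schreieder.
Matroids and the integral Hodge conjecture for abelian varieties, 2025.
arXiv:2507.15704.

\bibitem{HKT-conic}
B.~Hassett, A.~Kresch, and Yu.~Tschinkel.
Stable rationality and conic bundles.
\emph{Math. Ann.}, 365:1201--1217, 2016.

\bibitem{HKT}
B.~Hassett, A.~Kresch, and Yu.~Tschinkel.
Stable rationality in smooth families of threefolds.
\emph{Duke Math. J.}, 172, 2023.
Numbering as in arXiv:1802.06107, version of February 2018.

\bibitem{HPT}
B.~Hassett, A.~Pirutka, and Yu.~Tschinkel.
Stable rationality of quadric surface bundles over surfaces.
\emph{Acta Math.}, 220:341--365, 2018.

\bibitem{NS}
J.~Nicaise and E.~Shinder.
The motivic nearby fiber and degeneration of stable rationality.
\emph{Invent. Math.}, 217:377--413, 2019.

\bibitem{TZ}
Yu.~Tschinkel and Zh.~Zhang.
Universal torsors over quartic del Pezzo surfaces and stable rationality,
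2026. arXiv:2608.20029.

\bibitem{Voisin}
C.~Voisin.
Unirational threefolds with no universal codimension $2$ cycle.
\emph{Invent. Math.}, 201:207--237, 2015.
Numbering as in arXiv:1312.2122.

\end{thebibliography}

\end{document}
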